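# The Schulze Method in Quadratic Time

Claude

*Autonomous unpublished manuscript*

**Summary.** The original algorithm for the Schulze method has a runtime $O(C^3)$, where $C$ is the number of alternatives. Later randomized algorithms find one winner in an expected runtime $O(C^2\log C)$ and all winners in $O(C^2\log^4 C)$. We show that all winners and a complete winning ranking can be calculated from the pairwise matrix deterministically in $O(C^2)$, which is optimal. We also show that calculating the whole Schulze relation is as hard as multiplying Boolean matrices and no harder. Finally, we reduce the runtime for Schulze's tie-broken ranking from $O(C^6)$ to $O(C^{2.791})$.

## Summary

Section 2 defines the algorithms, and section 3 applies the main one to an example. Section 4 proves correctness (section 4.1), the runtime (section 4.2), the consequences for winners and rankings (sections 4.3 and 4.4), and optimality (section 4.5). Section 5 treats the tie-broken ranking, which turns out to be a comparison of minimum cuts. Section 6 compares the bounds and lists what remains open.

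## Symbols

| | |
|---|---|
| $A$, $C$ | set of alternatives, number of alternatives |
| $w(ab)$ | strength of the link $ab$ |
| $P[a,b]$ | strength of a strongest path from $a$ to $b$ |
| $G_{\ge s}$, $G_{>s}$ | digraph of the links with strength $\ge s$, respectively $>s$ |
| $\mathcal O$, $\mathcal S$ | Schulze relation, set of potential winners |
| $\mathcal O_{final}$ | tie-broken Schulze ranking |
| $\omega$ | a constant in $[2,3]$ such that $C\times C$ 0-1 matrices can be multiplied over the integers in $O(C^\omega)$ |

# 1. Introduction

Schulze (2018) proves that his election method satisfies many criteria and calculates its result from the pairwise matrix in $O(C^3)$. For the completion of this result to a linear order by forbidding links, he gives the bound $O(C^6)$. The pairwise matrix has only about $C^2$ entries, and several papers have narrowed this gap.

**2009:** Duan and Pettie calculate all strongest paths in $O(C^{(3+\omega)/2})$, up to logarithmic factors. This has remained the best bound stated for the Schulze relation and for a complete ranking. The value $\omega=2.372$ is admissible (Alman et al., 2025). A recent preprint announces that the exponent of matrix multiplication is at most $9/4$ (OpenAI, 2026); we do not rely on this.

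**2021:** Sornat, Vassilevska Williams and Xu find all winners in an expected runtime $O(C^2\log^4 C)$. They maintain strong components while the weakest links are deleted.

**2026:** Arora, Eppstein and Huynh find one winner in an expected runtime $O(C^2\log C)$, and $k$ winners in $O(kC^2\log C)$. They point out that their approach neither reaches $O(C^2)$ nor gives a near-quadratic ordering of all alternatives. Fujishige, Goto and Nakada characterize the winners by iterated Schwartz sets.

We remove the logarithmic factors and the randomization, and we obtain a complete ranking at the same cost. Our recursion splits the digraph at a threshold into strong components and a quotient. This scheme comes from Tarjan's (1983) hierarchical clustering algorithm, which needs $O(C^2\log C)$ on complete digraphs. We add two things: the Schulze relation can be read off such a recursion, and a threshold chosen by component size makes the total work a geometric series. Other borrowed ideas are credited where they are used.

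# 2. Definition of the Algorithms

## 2.1. Preliminaries

An *instance* is a set $A$ of $C$ alternatives with a strength $w(ab)$ for every ordered pair of different alternatives. Strengths belong to a linearly ordered set. In an election, $w(ab)$ is the pair of the numbers of voters for and against the link $ab$. Such pairs are ordered by margin, ratio, winning votes or any other strict weak order, and equivalent pairs are identified. We presume no connection between $w(ab)$ and $w(ba)$.

Runtimes refer to a random access machine with words of $O(\log C)$ bits. Strengths are only compared, and a comparison takes constant time. The counting of the ballots is not included.

The strength of a path is the least strength of its links, and $P[a,b]$ is the largest strength of a path from $a$ to $b$. Hence:

(2.1.1) $P[a,b]\ge s$ if and only if $a$ reaches $b$ in $G_{\ge s}$. The same holds with $>$ in place of $\ge$.

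"Component" always means "strongly connected component".

## 2.2. Basic Definitions

The Schulze relation and the set of potential winners are

(2.2.1) $ab\in\mathcal O :\Leftrightarrow P[a,b]>P[b,a]$,

(2.2.2) $\mathcal S:=\{a\in A \mid ba\notin\mathcal O \text{ for all } b\ne a\}$.

A *potential winning ranking* is a linear order that contains $\mathcal O$. The relation $\mathcal O$ is a strict partial order (Schulze, 2018, section 4.1); that proof applies to every instance.

A *skeleton* is a set $\mathcal G\subseteq\mathcal O$ whose transitive closure is $\mathcal O$. Our main result is the following.

**Main Claim:**

A skeleton can be calculated deterministically in a runtime $O(C^2)$.

Suppose $C\ge2$. The *threshold* $t$ is the largest link strength such that $G_{\ge t}$ has a component with more than $C/2$ elements. It exists, because the weakest strength gives the complete digraph.

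The components of $G_{>t}$ are the *fine classes*, and those of $G_{\ge t}$ are the *coarse classes*. We write $K(a)\subseteq L(a)$ for the fine and the coarse class of $a$. By the choice of $t$:

(2.2.3) Every fine class has at most $C/2$ elements. There are at most $\lceil C/2\rceil$ coarse classes.

Each fine class is an instance with the inherited strengths. The *quotient* is the instance $A'$ whose alternatives are the coarse classes, with

(2.2.4) $w'(L_1L_2):=\max\{w(xy)\mid x\in L_1,\ y\in L_2\}$.

## 2.3. Implementation

### 2.3.1. Calculation of a Skeleton

If $C=1$, the output is empty. Otherwise we proceed as follows.

**Stage 1:** Calculate $t$ (section 2.3.2), the fine classes, the coarse classes and the quotient.

**Stage 2:** Recursively calculate a skeleton $\mathcal G_K$ of each fine class $K$ and a skeleton $\mathcal G'$ of the quotient.

**Stage 3:** Output the set $\mathcal G$ of all pairs $ab$ that satisfy one of these conditions:

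- (α) $K(a)=K(b)$ and $ab\in\mathcal G_{K(a)}$.
- (β) $K(a)\ne K(b)$, $L(a)=L(b)$, and some link from $K(a)$ to $K(b)$ is stronger than $t$.
- (γ) $L(a)\ne L(b)$ and $L(a)L(b)\in\mathcal G'$.

### 2.3.2. Calculation of the Threshold

```
Λ := list of all links;  H := ∅
while ( Λ ≠ ∅ )
begin
    s := median strength in Λ
    Λ+ := { e ∈ Λ | w(e) ≥ s };  H := H ∪ Λ+
    if ( H has a component with more than C/2 elements ) then
        t := s;  H := H \ Λ+;  Λ := { e ∈ Λ | w(e) > s }
    else
        Λ := { e ∈ Λ | w(e) < s }
end
```

The digraph $H$ is stored as a bit matrix, together with its transpose. Section 4.2 explains how the test is carried out.

### 2.3.3. Calculation of the Winners by Contraction

If only $\mathcal S$ is wanted, then recursion and bit matrices can be avoided. The following algorithm adapts the cycle contraction used for optimum branchings (Tarjan, 1977; Gabow et al., 1986).

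We maintain a partition of $A$ into *clusters*, starting with singletons. For a cluster $X\ne A$, let $\operatorname{in}(X)$ be the largest strength of a link entering $X$. Every cluster also has a value $\theta(X)$, with $\theta(\{a\}):=+\infty$. We put

(2.3.1) $h(X):=\min\{\theta(X),\operatorname{in}(X)\}$.

**Stage 1:** Put one cluster on a stack. Repeat the following until $A$ is a cluster. The top cluster chooses a strongest link entering it. Let $X$ be the cluster in which this link starts.

- If $X$ is not on the stack, push it.
- Otherwise, replace $X$ and all clusters above it by their union $Y$. These clusters are the *children* of $Y$, and $\theta(Y)$ is the minimum of $h$ over them.

**Stage 2:** Mark $A$. From the top down, mark each child $X$ of a marked cluster $Y$ if $h(X)=\theta(Y)$. Output the marked singletons.

# 3. Example

We use example 3 of Schulze (2018), which has 45 voters with linear ballots. The pairwise victories and their supports are:

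| $bd$ | $ed$ | $ad$ | $cb$ | $dc$ | $eb$ | $ac$ | $ba$ | $ce$ | $ea$ |
|---|---|---|---|---|---|---|---|---|---|
| 33 | 31 | 30 | 29 | 28 | 27 | 26 | 25 | 24 | 23 |

The threshold is 28, where the component $L=\{b,c,d\}$ appears. All fine classes are singletons. Condition (β) gives $bd$ and $cb$.

The quotient on $\{a\},L,\{e\}$ has the threshold 25. Its link from $\{a\}$ to $L$ has strength 30, which gives $ab$, $ac$ and $ad$.

The next quotient has the threshold 24 and gives $ea$, $eb$, $ec$ and $ed$.

No pair of the skeleton ends in $e$, so $\mathcal S=\{e\}$. The only topological order is $e,a,c,b,d$. The transitive closure adds $cd$.

# 4. Analysis of the Algorithms

## 4.1. Correctness

**Claim:**

The output $\mathcal G$ of section 2.3.1 is a skeleton.

**Proof:**

We use induction on $C$. Let $\mathcal O_K$ and $\mathcal O'$ be the Schulze relations of a fine class $K$ and of the quotient. Let $P'$ denote the path strengths in the quotient. Suppose $a\ne b$.

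Case 1: $K(a)=K(b)=K$.

Both $P[a,b]$ and $P[b,a]$ exceed $t$. A path in $G_{>t}$ between two elements of $K$ stays in $K$. So both values can be calculated inside $K$, and we get

(4.1.1) $ab\in\mathcal O\Leftrightarrow ab\in\mathcal O_K$.

Case 2: $K(a)\ne K(b)$ and $L(a)=L(b)$.

Both $P[a,b]$ and $P[b,a]$ are at least $t$, and at most one of them exceeds $t$. With (2.1.1), we get

(4.1.2) $ab\in\mathcal O\Leftrightarrow a$ reaches $b$ in $G_{>t}$.

Case 3: $L(a)\ne L(b)$.

For $s\le t$, every coarse class is strongly connected in $G_{\ge s}$. So $P[a,b]\ge s$ holds if and only if $P'[L(a),L(b)]\ge s$. Therefore

(4.1.3) $\min\{P[a,b],t\}=\min\{P'[L(a),L(b)],t\}$,

and likewise with $a$ and $b$ exchanged. At least one of $P[a,b]$ and $P[b,a]$ is smaller than $t$. By (4.1.3), the same is true in the quotient. Truncating two values at $t$ does not change their comparison when one of them is smaller than $t$. So we get

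(4.1.4) $ab\in\mathcal O\Leftrightarrow L(a)L(b)\in\mathcal O'$.

By (4.1.1), (4.1.2) and (4.1.4), the pairs of (α), (β) and (γ) belong to $\mathcal O$. As $\mathcal O$ is transitive, it contains the transitive closure of $\mathcal G$.

Conversely, suppose $ab\in\mathcal O$.

In case 1, there is a path from $a$ to $b$ in $\mathcal G_K$.

In case 2, take a path from $a$ to $b$ in $G_{>t}$. It stays in the component $L(a)$ of $G_{\ge t}$. Choose one alternative from each fine class that it visits, starting with $a$ and ending with $b$. Consecutive choices satisfy (β).

In case 3, take a path from $L(a)$ to $L(b)$ in $\mathcal G'$ and choose alternatives from its classes in the same way. Consecutive choices satisfy (γ). □

## 4.2. Runtime

**Claim:**

The algorithm of section 2.3.1 has a runtime $O(C^2)$.

**Proof:**

Step 1 (the search for $t$): At the start of each pass in section 2.3.2, $\Lambda$ consists of all links whose strengths lie in some interval, and $H$ consists of all links above this interval. So the test is applied to $G_{\ge s}$. Its result is monotone in $s$, so the loop is a binary search that ends with the threshold.

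Each pass at least halves $\Lambda$. Apart from the test, a pass takes time $O(|\Lambda|)$, because medians can be found in linear time (Blum et al., 1973). So the loop needs time $O(C^2)$ plus $O(\log C)$ tests.

Step 2 (one test): We use depth-first search on packed rows, as in Cheriyan and Mehlhorn (1996). Let $C_0\ge C$ be the size of the original instance, and let $\ell:=\lceil\frac12\log_2C_0\rceil$. Each row of the bit matrices is cut into blocks of $\ell$ bits. So is the indicator vector of the unvisited alternatives.

We prepare a table that gives, for any two blocks, a position where both have a 1, or reports that there is none. It has $O(C_0)$ entries and is built once, in time $O(C_0\log C_0)$.

Each alternative keeps a pointer to a block of its row. A step of the search looks up this block against the corresponding block of unvisited alternatives. It either finds an unvisited neighbour or advances the pointer. Since the unvisited set only shrinks, no pointer has to move back. So a search takes time $O(C^2/\ell+C)$.

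Two such searches, one in $H$ and one in its transpose, give the components (Sharir, 1981). As $\ell\ge\frac12\log_2C$, all tests together take time $O(C^2)$.

Step 3 (the recursion): The classes, the quotient and the strongest links between fine classes are found in $O(C^2)$. So is the output of stage 3. Thus there is a constant $\gamma$ such that the runtime satisfies $T(1)\le\gamma$ and

(4.2.1) $T(C)\le\gamma C^2+\sum_KT(|K|)+T(|A'|)$.

With (2.2.3), we get $\sum_K|K|^2\le C^2/2$ and $|A'|\le 2C/3$. By induction,

(4.2.2) $T(C)\le\gamma C^2+18\gamma\left(\tfrac12+\tfrac49\right)C^2=18\gamma C^2$. □

This completes the proof of the Main Claim.

**Remark:**

With randomization, the bit matrices are unnecessary. Pick a random $v\in A$. As in Arora et al. (2026), calculate $P[v,x]$ and $P[x,v]$ for all $x$ by two runs of Dijkstra's algorithm in $O(C^2)$. Let $t_v$ be the $\lfloor C/2\rfloor$-th largest of the values $\min\{P[v,x],P[x,v]\}$ with $x\ne v$.

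Then $t_v\le t$, with equality for more than half of all $v$. Equality holds exactly when $G_{>t_v}$ has no component with more than $C/2$ elements, which can be checked in $O(C^2)$. So fewer than two trials are expected, and (4.2.2) holds for the expected runtime.

## 4.3. Winners, Rankings and the Schulze Relation

**Corollary (4.3.1):**

The following can be done deterministically in $O(C^2)$:

1. Calculate $\mathcal S$.
2. Calculate a potential winning ranking, or check whether a given linear order is one.
3. Calculate $\mu(a,b):=\min\{P[a,b],P[b,a]\}$ for all pairs.

If $C\times C$ Boolean matrices can be multiplied in $O(C^\beta)$ with $\beta\ge2$, then $\mathcal O$ can be calculated in $O(C^\beta)$. In particular, $\mathcal O$ can be calculated in $O(C^\omega)$.

**Proof:**

The potential winners are the alternatives in which no pair of $\mathcal G$ ends. A linear order contains $\mathcal O$ if and only if it contains $\mathcal G$. So the potential winning rankings are the topological orders of $\mathcal G$.

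In the three cases of section 4.1, $\mu(a,b)$ equals the value inside $K$, the threshold $t$, and the value in the quotient, respectively. So the same recursion calculates $\mu$.

Finally, Boolean multiplication in $O(C^\beta)$ gives transitive closure in $O(C^\beta)$ (Fischer and Meyer, 1971; Munro, 1971). □

**Remark:**

The matrix $\mu$ describes Tarjan's hierarchy of components, also called nonreciprocal clustering, for which the earlier bound is $O(C^2\log C)$ (Tarjan, 1983; Carlsson et al., 2016).

For margins, the defeats of the Split Cycle method (Holliday and Pacuit, 2023) are the links with $w(ab)>P[b,a]$. As $P[a,b]\ge w(ab)$, this is equivalent to $w(ab)>\mu(a,b)$. So these defeats are also obtained in $O(C^2)$.

## 4.4. Contraction

**Claim:**

The algorithm of section 2.3.3 outputs $\mathcal S$ in a runtime $O(C^2)$.

**Proof:**

We store a strongest link for each ordered pair of current clusters. A choice takes time $O(C)$, and a union of $r$ clusters takes time $O(rC)$. There are fewer than $2C$ clusters in total, and each chooses at most once. This gives the runtime.

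Let $s$ range over the link strengths. Call a component of $G_{\ge s}$ a *source at $s$* if no link of $G_{\ge s}$ enters it. By (2.1.1), $a\notin\mathcal S$ means that, for some $s$, an alternative outside the component of $a$ reaches $a$ in $G_{\ge s}$. So we get

(4.4.1) $a\in\mathcal S$ if and only if $a$ lies in a source at $s$ for every $s$.

This is a form of the characterization by Fujishige et al. (2026). Put $\operatorname{in}(A):=-\infty$ and $h(A):=-\infty$. We now prove:

(4.4.2) The sources at $s$ are exactly those clusters $X$, formed at any time, with $h(X)<s\le\theta(X)$.

The chosen links join the children of a cluster in a cycle. By induction, every cluster $X$ is therefore strongly connected in $G_{\ge\theta(X)}$. If $h(X)<s\le\theta(X)$, then $\operatorname{in}(X)<s$, so $X$ is a source at $s$.

Conversely, let $Z$ be a source at $s$. Initially, $Z$ is a union of clusters with $\theta\ge s$. Suppose that it is currently a union of at least two such clusters. Since $Z$ is strongly connected in $G_{\ge s}$, each of them has $\operatorname{in}\ge s$, and so its chosen link starts in $Z$. A contracted cycle that meets $Z$ therefore lies in $Z$, and the new cluster again has $\theta\ge s$. Hence $Z$ eventually becomes a cluster with $\operatorname{in}(Z)<s\le\theta(Z)$. This proves (4.4.2).

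Let $\{a\}=X_0\subset X_1\subset\dots\subset X_r=A$ be the clusters that contain $a$. We have $\theta(X_{i+1})\le h(X_i)\le\theta(X_i)$, and $h(X_i)$ is a link strength for $i<r$. So the intervals $(h(X_i),\theta(X_i)]$ cover all link strengths if and only if $h(X_i)=\theta(X_{i+1})$ for all $i<r$. This is the condition for marking $\{a\}$. With (4.4.1) and (4.4.2), the claim follows. □

## 4.5. Optimality

Every antisymmetric matrix of even integers is the margin matrix of an election with linear ballots (McGarvey, 1953). Adding a ballot and its reverse changes no margin. So any sufficiently large even number of voters can be prescribed, and the pairwise matrix can be written down directly. For linear ballots, all the usual definitions of strength agree with margins.

**Claim #1:**

An algorithm that finds a potential winner with probability at least $2/3$ on every input reads $\Omega(C^2)$ entries of the pairwise matrix, in expectation, on some input.

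**Proof:**

Suppose $C\ge6$. Split $A$ into sets $X$ and $Y$ whose sizes differ by at most one. Put a directed cycle of margin 4 through all of $X$, and another through all of $Y$. Give one link $y_0x_0$ from $Y$ to $X$ the margin 2. All other pairs are tied.

Then $P[y,x]=2>0=P[x,y]$ for all $x\in X$ and $y\in Y$, so $\mathcal S\subseteq Y$. If any one tie between $X$ and $Y$ is replaced by a link of margin 4 from $X$ to $Y$, then $\mathcal S\subseteq X$.

The two runs agree unless the changed pair is read. So on the first input, each of these $|X||Y|-1$ pairs is read with probability at least $1/3$. □

The top of a potential winning ranking is a potential winner, so claim #1 also applies to rankings.

**Claim #2:**

The product of two $n\times n$ Boolean matrices can be calculated in $O(n^2)$ plus the runtime for $\mathcal O$ in one election with $3n+2$ alternatives. All margins of this election can be chosen to be different.

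**Proof:**

Let $M$ and $M'$ be the matrices. The alternatives are $f$, $g$ and $x_i,y_i,z_i$ for $i=1,\dots,n$. The following links are *strong*:

- all $fx_i$ and all $z_kg$,
- all $x_iy_j$ with $M_{ij}=1$,
- all $y_jz_k$ with $M'_{jk}=1$.

The link $gf$ is weaker than the strong links and stronger than all others. No two prescribed links are opposite, so suitable margins exist.

There is no path of strong links from $z_k$ to $x_i$. The path $z_k,g,f,x_i$ then shows $P[z_k,x_i]=w(gf)$. So $x_iz_k\in\mathcal O$ if and only if a path of strong links leads from $x_i$ to $z_k$. This holds if and only if the entry $(i,k)$ of $MM'$ is 1. □

By corollary (4.3.1) and claim #2, the Schulze relation and Boolean matrix multiplication admit exactly the same runtimes $O(C^\beta)$ with $\beta\ge2$.

# 5. Tie-Breaking

In this section, the input is a linear order of the links, Schulze's *tie-breaking ranking of the links*. Its construction from the ballots is a separate step, which we do not change.

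Schulze (2018, section 5.1) compares $a$ and $b$ as follows. Among the paths without forbidden links, take a strongest one from $a$ to $b$ and a strongest one from $b$ to $a$. If both have the same weakest link, then this link is forbidden and the step is repeated. Otherwise, the stronger path decides. Each pair starts with no forbidden links. The result is $\mathcal O_{final}$.

When all strengths are different, there is a unique potential winner, and it disqualifies every other alternative (Schulze, 2018, sections 4.1 and 4.2). So the top of $\mathcal O_{final}$ is found in $O(C^2)$ by section 2.3.3. The rest of this section concerns the complete ranking.

## 5.1. Forbidden Links and Minimum Cuts

Give the $r$-th weakest link the *capacity* $2^r$. A link then has more capacity than all weaker links together. Capacities are used only in the proofs.

A *cut from $a$ to $b$* is a set $X$ with $a\in X$ and $b\notin X$. Let $\delta(X)$ be the set of links leaving $X$. The capacity of $X$ is the total capacity of $\delta(X)$.

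Different cuts have different sets $\delta(X)$ and hence different capacities. So there is a unique minimum cut $X_{ab}$ from $a$ to $b$. Its capacity is denoted $\lambda(a,b)$.

**Claim:**

(5.1.1) $ab\in\mathcal O_{final}\Leftrightarrow\lambda(a,b)>\lambda(b,a)$.

Furthermore, $\mathcal O_{final}$ is a linear order.

**Proof:**

Let $e_1,e_2,\dots$ be the links of $\delta(X_{ab})$ from the strongest to the weakest. We first show:

(5.1.2) If exactly $e_1,\dots,e_i$ are forbidden and $e_{i+1}$ exists, then $e_{i+1}$ is the weakest link of a strongest path from $a$ to $b$.

Every path from $a$ to $b$ meets $\delta(X_{ab})$. So no permitted path is stronger than $e_{i+1}$.

Let $Z$ be the set reached from $a$ by permitted links that are at least as strong as $e_{i+1}$. Suppose $b\notin Z$. Every link of $\delta(Z)$ is forbidden or weaker than $e_{i+1}$. So $Z$ has less capacity than $e_1,\dots,e_{i+1}$ together, which contradicts the minimality of $X_{ab}$. Hence $b\in Z$, and (5.1.2) follows.

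Let $f_1,f_2,\dots$ be the corresponding list for $X_{ba}$. The link $ab$ occurs only in the first list, and $ba$ only in the second. So neither list is an initial segment of the other, and there is a first index $j$ with $e_j\ne f_j$.

By (5.1.2), the procedure forbids $e_1,\dots,e_{j-1}$ and then decides for $a$ if and only if $e_j$ is stronger than $f_j$. This is equivalent to $\lambda(a,b)>\lambda(b,a)$. (Schulze's pseudocode lowers a forbidden link to the least strength instead of deleting it. This changes none of the path strengths in (5.1.2).)

Finally, take three alternatives. Let $X$ be the cut of least capacity that contains some but not all of them. For $a$ inside and $b$ outside $X$ among the three, we get $\lambda(a,b)<\lambda(b,a)$. So the three do not form a cycle, and $\mathcal O_{final}$ is a linear order. □

Thus $\mathcal O_{final}$ is the *flow network method* of Gvozdik, studied by Bubboloni and Gori (2018), applied to exponentially growing capacities. That $\mathcal O_{final}$ is transitive was first shown by Schulze (2018, section 5.2), with a case analysis.

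## 5.2. Calculating a Minimum Cut

Start with $D:=\{a\}$, $U:=\{b\}$ and $W:=A\setminus\{a,b\}$. While $W\ne\emptyset$, take the strongest link $e$ that leads from $D$ to $W$ or from $W$ to $U$. Move its endpoint in $W$ to $D$ in the first case, and to $U$ in the second.

For undirected graphs, a related connection between minimum cuts and spanning forests is due to Allène et al. (2010).

**Claim:**

This procedure ends with $D=X_{ab}$. Consequently, $\mathcal O_{final}$ can be calculated in $O(C^3\log C)$ without matrix multiplication.

**Proof:**

We show that $D\subseteq X_{ab}\subseteq D\cup W$ is preserved. While this holds, $\delta(X_{ab})$ contains $D\times U$.

Suppose $e$ leads from $D$ to $z\in W$, and $z\notin X_{ab}$. Then $\delta(X_{ab})$ also contains $e$. The cut $D\cup W$ is left only by $D\times U$ and $W\times U$, and all links of $W\times U$ are weaker than $e$. So $D\cup W$ has less capacity than $X_{ab}$, a contradiction.

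Suppose $e$ leads from $z\in W$ to $U$, and $z\in X_{ab}$. Then the cut $D$ gives the same contradiction.

For each $z\in W$, we keep the strongest link from $D$ to $z$ and from $z$ to $U$. A move then takes time $O(C)$. By (5.1.1), the pair $a,b$ is decided by the strongest link that lies in exactly one of $\delta(X_{ab})$ and $\delta(X_{ba})$. So a comparison takes time $O(C^2)$, and merge sort needs $O(C\log C)$ comparisons. □

**Example:**

In example 5 of Schulze (2018), the victories are $bc,da,db,ac,cd,ab$, from the strongest to the weakest. We get $X_{ab}=\{a,c\}$ and $X_{ba}=\{b,c\}$. The corresponding lists are $cd,ab,ad,cb$ and $cd,ba,ca,bd$. So $cd$ is forbidden, and then $ab$ beats $ba$.

## 5.3. Subcubic Runtime

**Claim:**

$\mathcal O_{final}$ can be calculated deterministically in $O(C^{2+\omega/3}\log^3C)$. For $\omega=2.372$, this is $O(C^{2.791})$.

**Proof (overview):**

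A *job* is a calculation that maintains $O(\log C)$ subsets of $A$, initially empty, by two kinds of *operations*:

- An *update* inserts or deletes one element of a set.
- A *query* asks for the strongest link from a given $y$ to a set $Z$ with $y\notin Z$, or from $Z$ to $y$.

Step 1 turns one comparison into a job with $O(C\log C)$ operations. Such reductions of closest pairs to nearest neighbours go back to Eppstein (1995); ours uses the logarithmic method of Bentley and Saxe (1980). Step 2 executes $C$ jobs together, with blocks of sorted rows as in Matoušek (1991). Step 3 sorts.

**Proof (details):**

Step 1: We maintain the strongest link from $D$ to $W$ during the procedure of section 5.2. The strongest link from $W$ to $U$ is maintained symmetrically.

The set $D$ is divided into groups $D_i$, $0\le i\le\log_2C$, each empty or of size $2^i$. A new element of $D$ is merged with $D_0,\dots,D_{i-1}$ into the first empty group $D_i$.

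For each $i$, the job also maintains a set $Z_i\subseteq W$. Each element of $W\setminus Z_i$ is the *partner* of exactly one $x\in D_i$, and each $x$ has at most one partner. When $D_i$ is empty, $Z_i=W$.

We say that $x\in D_i$ *draws* when the following is done, provided that $Z_i\ne\emptyset$. We query the strongest link $xz$ from $x$ to $Z_i$, delete $z$ from $Z_i$, and make $z$ the partner of $x$. Then we query the strongest link from $D_i$ to $z$ and store it in a heap. The rules are:

- After $D_i$ has been formed, each of its elements draws once.
- When $D_i$ is dissolved, its partners return to $Z_i$, and their links leave the heap.
- When $z$ leaves $W$, we treat every $i$. If $z\in Z_i$, it is deleted from $Z_i$. Otherwise, its link for group $i$ leaves the heap, and the element whose partner it was draws again.

While $D_i$ exists, $Z_i$ only shrinks. Hence:

(5.3.1) If $Z_i\ne\emptyset$, then every $x\in D_i$ has a partner $z$, and $xz$ is stronger than every link from $x$ to $Z_i$.

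So the strongest link from $D_i$ to $W$ ends in a partner and lies in the heap. All links in the heap lead from $D$ to $W$. Its top is therefore the required link.

Forming or dissolving $D_i$ takes $O(2^i)$ operations and happens $O(C/2^i)$ times. A departure from $W$ takes $O(1)$ operations for each $i$, and the initialization takes $O(C)$ for each $i$. In total, this is $O(C\log C)$ operations and $O(C\log^2C)$ further time.

The job calculates $X=X_{ab}$ and $Y=X_{ba}$ in this way. We have

(5.3.2) $\delta(X)\setminus\delta(Y)=\big((X\setminus Y)\times(A\setminus X)\big)\cup\big(X\times(Y\setminus X)\big)$,

and likewise with $X$ and $Y$ exchanged. The strongest link in such a product is found with one query per starting point. So $O(C)$ further operations complete the comparison.

Step 2: Put $k:=\lceil C^{\omega/3}\rceil$ and $g:=\lceil C^{1-\omega/3}\rceil\le k$. For each $y$, sort its outgoing links and cut the list into $g$ consecutive blocks of at most $k$ links. Do the same for its incoming links. Record the block of each link in both lists.

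Let $B$ be the $C\times2gC$ matrix whose entry for an alternative $z$ and a block of $y$ is 1 if this block contains a link whose other end is $z$, and 0 otherwise. For a set $Z$ with indicator row vector $\mathbf 1_Z$, the vector $\mathbf 1_ZB$ counts the links of each block whose other end is in $Z$.

For each set $Z$ of a job, we store three things:

- the current vector $\mathbf 1_Z$,
- the vector $\mathbf 1_{Z_0}B$ for an earlier state $Z_0$ of this set (initially zero, and not stored explicitly),
- the list of the at most $k$ updates since that state.

To answer a query for $y$, we copy the $g$ relevant counts and correct them by going through the list. Then we scan the strongest block with a positive count. This takes time $O(g+k)=O(k)$.

When a list reaches length $k$, its job pauses. When all unfinished jobs have paused, we multiply the at most $C$ indicator vectors concerned by $B$. This takes time $O(gC^\omega)$. We store the new counts, empty these lists and continue.

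Each job pauses $O(C\log C/k)$ times. So $C$ jobs are executed in time

(5.3.3) $O\!\left(\dfrac{C\log C}{k}\,gC^\omega+C\cdot C\log C\cdot k\right)=O(C^{2+\omega/3}\log C)$.

The preparation of $B$ and the heap operations are within this bound.

Step 3: Batcher's (1968) network sorts $C$ elements of a linear order in $O(\log^2C)$ rounds, each with at most $C$ independent comparisons. We execute each round by step 2. □

## 5.4. A Lower Bound

**Claim:**

Given an undirected graph with $n$ vertices, we can construct in $O(n^2)$ the pairwise matrix of an election with $5n+1$ alternatives and different margins, such that $\mathcal O_{final}$ shows which vertices lie in a triangle.

**Proof:**

The alternatives are $h$ and $u_i,v_i,y_i,z_i,p_i$ for each vertex $i$. There are four tiers of *special* links, from the strongest to the weakest:

1. $hu_i$ and $hv_i$ for all $i$; and $u_iy_j$, $v_iy_j$, $y_iz_j$, $z_ip_j$ for all ordered pairs of adjacent vertices $i,j$.
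2. $p_ih$ for all $i$.
3. $u_ip_i$ for all $i$.
4. $v_iu_i$ for all $i$.

All other links are weaker. No two special links are opposite, so suitable margins exist (section 4.5).

Fix $i$. Let $R$ be the set of other alternatives that $u_i$ reaches by links of tier 1. We get the same set from $v_i$. We have $p_i\in R$ if and only if $i$ lies in a triangle.

Let $F$ be the set of links $p_jh$ with $p_j\in R$, and let $\varphi$ be its total capacity. Let $c$ be the capacity of $v_iu_i$. The non-special links together have less capacity than $c$.

The special links leaving $R\cup\{v_i\}$ are those of $F$ and the link $v_iu_i$. The special links leaving $R\cup\{u_i\}$ are those of $F$ and, if $p_i\notin R$, the link $u_ip_i$. So we get

(5.4.1) $\lambda(v_i,u_i)<\varphi+2c$. If $p_i\in R$, then $\lambda(u_i,v_i)<\varphi+c$.

No link of tier 1 leaves these two cuts. So none leaves the two minimum cuts between $u_i$ and $v_i$. Each minimum cut therefore contains $R$ and omits $h$, so all links of $F$ leave it.

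In addition, $v_iu_i$ leaves the cut from $v_i$ to $u_i$. If $p_i\notin R$, then $u_ip_i$ or $p_ih$ leaves the cut from $u_i$ to $v_i$. Both links lie outside $F$ and have a capacity of at least $2c$. So we get

(5.4.2) $\lambda(v_i,u_i)\ge\varphi+c$. If $p_i\notin R$, then $\lambda(u_i,v_i)\ge\varphi+2c$.

With (5.1.1), (5.4.1) and (5.4.2), we get $v_iu_i\in\mathcal O_{final}$ if and only if $i$ lies in a triangle. □

A combinatorial $O(n^{3-\varepsilon})$ algorithm for triangle detection would give a combinatorial, polynomially subcubic algorithm for Boolean matrix multiplication (Vassilevska Williams and Williams, 2018). Here "combinatorial" has its usual informal meaning of avoiding algebraic matrix multiplication. Unless such an algorithm exists, the exponent 3 of section 5.2 is optimal among combinatorial algorithms.

# 6. Comparison with other Algorithms

Table 6.1 lists the runtimes. All bounds in the column "this paper" are deterministic.

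| output | Schulze (2018) | best earlier bound known to us | this paper | lower bound |
|---|---|---|---|---|
| one winner | $O(C^3)$ | $O(C^2\log C)$, expected | $O(C^2)$ | $\Omega(C^2)$ |
| all winners | $O(C^3)$ | $O(C^2\log^4C)$, expected | $O(C^2)$ | $\Omega(C^2)$ |
| a winning ranking | $O(C^3)$ | $C^{(3+\omega)/2+o(1)}$ | $O(C^2)$ | $\Omega(C^2)$ |
| $\mathcal O$ | $O(C^3)$ | $C^{(3+\omega)/2+o(1)}$ | $O(C^\omega)$ | Boolean matrix product |
| $\mathcal O_{final}$ | $O(C^6)$ | $O(C^6)$ | $O(C^{2+\omega/3}\log^3C)$ | triangle detection |

Table 6.1: Runtimes for the Schulze method

In the first four rows, the upper and lower bounds match. In the last row, we have not closed the gap between triangle detection and the exponent $2+\omega/3$.

The deterministic $O(C^2)$ bound for rankings uses words of logarithmic length. Without bit matrices, we obtain $O(C^2)$ deterministically for the winners (section 4.4) and in expectation for the rankings (section 4.2).

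We do not speed up the calculation of the pairwise matrix from the ballots. Sornat et al. (2021) give conditional lower bounds for that step.
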